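\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{TheoA}{Theorem}
\renewcommand{\theTheoA}{\Alph{TheoA}}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\lp}{\mathcal{L}\text{-}\mathcal{P}}
\newcommand{\rrp}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\title[The Jensen-P\'olya-Schur class]{Brenke polynomials with real zeros:
a characterization of the Jensen-P\'olya-Schur class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two real formal power series $A$ and $B(z)=\sum_n b_nz^n$, with $A(0)=B(0)=1$,
define Brenke polynomials by
$$
A(z)B(xz)=\sum_{n=0}^\infty p_n(x)z^n .
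$$
Let $\rrp_B$ be the set of those $A$ for which every $p_n$ has only real zeros.
We determine all $B$ such that $\rrp_B$ is the (normalized) Laguerre-P\'olya class.
They are the functions of first type in that class which either have a non-trivial
exponential factor, or have an unbounded number of zeros in the annuli
$r\le |z|<2r$. Dur\'an conjectured that such a $B$ must satisfy
$\rho_n=b_{n-2}b_n/b_{n-1}^2\to 1$. We show that this is false, even generically;
the right condition is $\limsup_n\rho_n=1$. The main tool is a pair of sharp
inequalities between the quotients $\rho_n$ and the local density of the zeros
of $B$. We also determine all $B$ such that $\rrp_B$ is the Laguerre-P\'olya class
of first type.
\end{abstract}

\maketitle

\section{Introduction and results}

Throughout the paper,
$$
A(z)=\sum_{n=0}^\infty a_nz^n,\qquad B(z)=\sum_{n=0}^\infty b_nz^n
$$
are \emph{normalized} formal power series: their coefficients are real and
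$a_0=b_0=1$. The Brenke polynomials generated by $A$ and associated to $B$ are
given by
\begin{equation}\label{bps}
A(z)B(xz)=\sum_{n=0}^\infty p_n(x)z^n,\qquad
p_n(x)=\sum_{j=0}^na_{n-j}b_jx^j .
\end{equation}
Following Dur\'an \cite{Dur}, we denote by $\rrp_B$, $\rrp_B^a$ and $\rrp_B^p$ the
sets of normalized $A$ such that $p_n$ has only real zeros for all $n$, for all
large $n$, and for infinitely many $n$, respectively. Constant polynomials,
including $0$, count as having only real zeros. Clearly
$\rrp_B\subset\rrp_B^a\subset\rrp_B^p$.

\begin{Def}
The class $\lp_0$ consists of the entire functions
\begin{equation}\label{lp}
e^{-az^2+bz}\prod_j(1-\zeta_jz)e^{\zeta_jz},\qquad
a\ge0,\quad b,\zeta_j\in\RR,\quad \sum_j\zeta_j^2<\infty .
\end{equation}
Their products with real monomials form the Laguerre-P\'olya class $\lp$.
A function $B$ is of first type, $B\in\lp_0I$, if $B(z)$ or $B(-z)$ equals
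\begin{equation}\label{lpi}
e^{\alpha z}\prod_k\Big(1+\frac z{x_k}\Big),\qquad
\alpha\ge0,\quad 0<x_1\le x_2\le\cdots,\quad \sum_k\frac1{x_k}<\infty .
\end{equation}
The products may be finite or empty.
\end{Def}

For $B(z)=e^z$ the $p_n$ are Appell polynomials, and one has the theorem of Jensen
\cite{Jen} and of P\'olya and Schur \cite{PS} (in this form, see
\cite[Section 1]{Dur}).

\begin{TheoA}\label{TA}
$\rrp_{e^z}=\rrp_{e^z}^a=\rrp_{e^z}^p=\lp_0$.
\end{TheoA}

Dur\'an calls the set of all $B$ with $\rrp_B=\lp_0$ the \emph{JPS class}, and its
description is the main problem of \cite{Dur}. His results involve the second
quotients
$$
\rho_n=\frac{b_{n-2}b_n}{b_{n-1}^2},\qquad 2\le n\le \deg B,
$$
where $\deg B=\infty$ if $B$ is not a polynomial.

\begin{TheoA}\label{TB}
Let $B$ be a normalized formal power series.
\begin{enumerate}
\item $\lp_0\subset\rrp_B$ if and only if $B\in\lp_0I$.
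\item $\rrp_B=\rrp_B^p=\lp_0$ if and only if $B\in\lp_0I$, $\deg B=\infty$ and
$\lim_n\rho_n=1$.
\item If $\rrp_B=\lp_0$, then $B\in\lp_0I$, $\deg B=\infty$ and
$\limsup_n\rho_n=1$.
\end{enumerate}
\end{TheoA}

See \cite[Theorems 1.2, 1.4, 1.6 and Section 4.2]{Dur}. Conjecture 1 of \cite{Dur}
states that $\lim_n\rho_n=1$ for every $B$ in the JPS class. As far as we know,
both the conjecture and the description of the class have remained open. Later
work provides new members: Kabluchko and Marynych \cite{KM} proved that
$\sum_nz^n/n!^{\gamma}\in\lp_0I$ for all real $\gamma\ge2$, and part (2) of
Theorem \ref{TB} applies to these functions.

We solve the problem, both in terms of the coefficients of $B$ and in terms of its
zeros. For $B\in\lp_0I$, with $\alpha$ and $x_k$ as in (\ref{lpi}), put
\begin{equation}\label{defv}
V_B(r)=\alpha r+\sum_k\frac{rx_k}{(r+x_k)^2},\qquad r>0 .
\end{equation}
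The sum is a smoothed count of the zeros whose modulus is comparable to $r$.

\begin{Theo}\label{main}
For a normalized formal power series $B$, the following are equivalent.
\begin{enumerate}
\item $\rrp_B=\lp_0$.
\item $\rrp_B^a=\lp_0$.
\item $\rrp_B$ contains $e^z$ and $\cos z$, but no quadratic polynomial with
non-real zeros.
\item $B\in\lp_0I$, $\deg B=\infty$ and $\limsup_n\rho_n=1$.
\item $B\in\lp_0I$ and $V_B$ is unbounded.
\item $B\in\lp_0I$, and either $\alpha>0$ or
$\sup_{r>0}\#\{k:r\le x_k<2r\}=\infty$.
\end{enumerate}
\end{Theo}

The upper limit in (4) cannot be replaced by a limit, so the conjecture is false.

\begin{Theo}\label{cex}
The function
\begin{equation}\label{ex}
B(z)=\prod_{k=1}^\infty\Big(1+\frac z{2^{k^2}}\Big)^k
\end{equation}
satisfies $\rrp_B=\lp_0$ and $\liminf_n\rho_n=0$. There are functions with these two
properties of every order $\sigma\in[0,1]$. Moreover, the functions with these two
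properties form a dense $G_\delta$ subset of $\lp_0I$ for the topology of locally
uniform convergence.
\end{Theo}

We now describe the remaining results, section by section.

Section \ref{stur} collects the facts about Tur\'an expressions that we need. In
particular, if $B\in\lp_0$, $2\le n\le\deg B$ and $b_{n-1}=0$, then
$b_{n-2}b_n<0$, and we set $\rho_n=-\infty$. With this convention
$\rho_n\le1-1/n$. Hence the number
$$
\rho(B)=\sup\big(\{0\}\cup\{\rho_n:2\le n\le\deg B\}\big)
$$
lies in $[0,1]$, and $\rho(B)=1$ exactly when $\deg B=\infty$ and
$\limsup_n\rho_n=1$.

In Section \ref{szer} we relate the quotients to the zeros. The first result
determines each $1/(1-\rho_n)$ up to an absolute additive constant.

\begin{Theo}\label{loc}
Let $B\in\lp_0I$, $2\le n\le\deg B$ and $r_n=\sqrt{b_{n-2}/b_n}$. Then
\begin{equation}\label{loc1}
\frac{\sqrt{\rho_n}}{2(1-\sqrt{\rho_n})}\le V_B(r_n)\le
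\frac{\sqrt{\rho_n}\,(2-\rho_n)}{1-\rho_n}.
\end{equation}
In particular,
\begin{equation}\label{loc2}
V_B(r_n)-\frac12\le\frac1{1-\rho_n}\le V_B(r_n)+1 .
\end{equation}
\end{Theo}

The second is a sharp quantitative form of the equivalence of (4) and (5) in
Theorem \ref{main}.

\begin{Theo}\label{glo}
Let $B\in\lp_0I$, $\rho=\rho(B)$ and $V=\sup_{r>0}V_B(r)$. If $\rho=1$, then
$V=\infty$. If $\rho<1$, then
\begin{equation}\label{glo1}
\frac{\sqrt\rho}{2(1-\sqrt\rho)}\le V\le
\frac14+2\sum_{k=1}^\infty\frac{\rho^k}{(1+\rho^k)^2},
\end{equation}
and consequently $V+\frac14\le\frac1{1-\rho}\le V+1$. In (\ref{glo1}), equality holds
on the left for $B(z)=(1+z)^{2m}$, $m\ge1$, and on the right for the
$q$-exponentials $B(z)=\prod_{k\ge0}(1+q^kz)$, $0<q<1$.
\end{Theo}

This measures by how much Theorem \ref{TA} fails outside the JPS class. Indeed,
by (\ref{ang}) below, the largest $\theta\in[0,\pi/2]$ with
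$1+2z\cos\theta+z^2\in\rrp_B$ satisfies
$$
\frac1{V+1}\le\sin^2\theta\le\frac1{V+1/4}.
$$
We also obtain the exact range in which the conjectured limit does hold.

\begin{Cor}\label{lim}
For $B\in\lp_0I$, the following are equivalent.
\begin{enumerate}
\item $\rrp_B^p=\lp_0$.
\item $\deg B=\infty$ and $\lim_n\rho_n=1$.
\item $\lim_{r\to\infty}V_B(r)=\infty$.
\end{enumerate}
\end{Cor}

The function $V_B$ is classical. When $b_n\ge0$, it is the variance of the
distribution $(b_nr^n/B(r))_n$, and it governs the asymptotics of $b_n$ in the
theory of Hayman \cite{Hay}; see also Pitman \cite{Pit} for polynomials, and the
recent paper of Iksanov and Kotelnikova \cite{IK}. The Gaussian approximation used
there suggests that $1-\rho_n$ is close to $1/V_B(r_n)$ when the variance is large.
Theorems \ref{loc} and \ref{glo} need no assumption on the size of the variance or
on the regularity of the zeros. For results under monotonicity assumptions on
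$(\rho_n)_n$, see \cite{NV}.

In Section \ref{sjps} we prove Theorem \ref{main}. The inclusion
$\rrp_B\subset\lp_0$ is characterized there for all $B\in\lp_0$, whatever the signs
of their zeros.

\begin{Theo}\label{inc}
For $B\in\lp_0$, the following are equivalent.
\begin{enumerate}
\item $\rrp_B^a\subset\lp_0$.
\item $\rrp_B\subset\lp_0$.
\item $\rrp_B$ contains no quadratic polynomial with non-real zeros.
\item $\rho(B)=1$.
\end{enumerate}
\end{Theo}

The proof builds on three ideas from \cite{Dur}: testing with quadratic
polynomials, rescaling the reversed Brenke polynomials, and the fact that
$\rho_{n_k}\to1$ propagates to neighbouring indices. We add an explicit form of the
propagation, valid in all of $\lp_0$, and the observation that the rescaling is
only needed along a subsequence. Theorem \ref{inc} also solves the problem dual to
that of the JPS class.

\begin{Theo}\label{dual}
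A normalized formal power series $B$ satisfies $\rrp_B=\lp_0I$ if and only if
$B\in\lp_0$, $\sup_n\rho_n=1$ and $\inf_n\rho_n=-\infty$.
\end{Theo}

Finally, Section \ref{sex} contains the proof of Theorem \ref{cex} and some further
examples.

\section{Tur\'an expressions and Brenke polynomials}\label{stur}

We use two more known results, together with the classical fact that $\lp$ is
closed under differentiation.

\begin{TheoA}\label{TC}
If a sequence of real polynomials with only real zeros converges coefficientwise to
a normalized formal power series $A$, then $A\in\lp_0$.
\end{TheoA}

See \cite[Theorem 1.5]{Dur}.

\begin{TheoA}\label{TD}
A function in $\lp_0$ belongs to $\lp_0I$ if and only if its Taylor coefficients have
constant or alternating sign.
\end{TheoA}

See \cite{PS}, or \cite[Section 3.1]{Dur}.

\subsection{Tur\'an expressions}
For a power series $f(z)=\sum_nf_nz^n$, with $f_n=0$ for $n<0$, write
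$$
T_n(f)=f_n^2-f_{n-1}f_{n+1},\qquad U_n(f)=f_{n-1}f_n-f_{n-2}f_{n+1}.
$$
Expanding both sides, one checks the identities
\begin{align}
T_n\big((1+yz)f\big)&=T_n(f)+yU_n(f)+y^2T_{n-1}(f),\label{id1}\\
f_{n-1}f_nU_n(f)&=f_{n-1}^2T_n(f)+f_n^2T_{n-1}(f)-T_{n-1}(f)T_n(f).\label{id2}
\end{align}
The next lemma is classical. We prove it because vanishing coefficients matter in
what follows.

\begin{Lem}\label{tur}
Let $f\in\lp$.
\begin{enumerate}
\item $nf_n^2\ge(n+1)f_{n-1}f_{n+1}$ for $n\ge1$. Hence $T_n(f)\ge f_n^2/(n+1)$ for
$n\ge0$.
\item If $f\in\lp_0$, then $T_n(f)>0$ for $0\le n\le\deg f$.
\item If $f\in\lp_0$ and $f_{n-1}f_{n+1}\ge0$ for all $n\ge1$, then $f\in\lp_0I$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (1) we may assume $f_{n-1}\ne0$. Then $g=f^{(n-1)}/f^{(n-1)}(0)$ has the form
(\ref{lp}), so that
$$
g_1=\frac{nf_n}{f_{n-1}}=b,\qquad
g_1^2-2g_2=\frac{n^2f_n^2-n(n+1)f_{n-1}f_{n+1}}{f_{n-1}^2}
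=2a+\sum_j\zeta_j^2\ge0 .
$$
This proves (1). It also shows that $f_{n-1}\ne0$ and $f_n=f_{n+1}=0$ force $g=1$,
that is, $\deg f=n-1$. Hence, for $f\in\lp_0$, we can have $f_n=f_{n+1}=0$ with
$n\ge0$ only if $n>\deg f$.

If $f_n\ne0$, part (2) follows from (1). If $f_n=0$ and $n\le\deg f$, then
$f_{n-1}f_{n+1}\ne0$ by the previous remark, so $T_n(f)\ge0$ is not zero.

Under the assumption in (3), part (2) gives $f_n\ne0$ for $0\le n\le\deg f$. In this
range the coefficients of even index are positive, and those of odd index have the
sign of $f_1$. Theorem \ref{TD} applies.
\end{proof}

The following lemma makes explicit the propagation property in
\cite[Theorem 1.6]{Dur}. It is a rewriting of an inequality of higher order Tur\'an
type (compare \cite{Dim}).

\begin{Lem}\label{lip}
If $B\in\lp_0$ and $\deg B=\infty$, then
$$
\left|\frac1{\sqrt{1-\rho_{n+1}}}-\frac1{\sqrt{1-\rho_n}}\right|\le1,\qquad n\ge2 .
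$$
\end{Lem}

\begin{proof}
Write $T_n=T_n(B)>0$ and $\delta_n=|b_n|/\sqrt{T_n}=(1-\rho_{n+1})^{-1/2}$. For every
real $y$ we have $(1+yz)B\in\lp$, so the quadratic polynomial in (\ref{id1}) is
non-negative on $\RR$. Therefore $|U_n(B)|\le2\sqrt{T_{n-1}T_n}$. Dividing
(\ref{id2}) by $T_{n-1}T_n$, we get
$\delta_{n-1}^2+\delta_n^2-1\le2\delta_{n-1}\delta_n$.
\end{proof}

\subsection{Three facts on Brenke polynomials}
Let $A$ and $B$ be any normalized series. By (\ref{bps}), exchanging $A$ and $B$
replaces $p_n(x)$ by $x^np_n(1/x)$ (\cite[Lemma 2.1]{Dur}). Hence
\begin{equation}\label{sym}
A\in\rrp_B\iff B\in\rrp_A,\qquad A\in\rrp_B^a\iff B\in\rrp_A^a .
\end{equation}
Next, if $n,k\ge1$ and $p_{n+k}$ has only real zeros, then $T_n(p_{n+k})\ge0$, which
reads
\begin{equation}\label{cross}
a_{k-1}a_{k+1}\,b_{n-1}b_{n+1}\le a_k^2\,b_n^2 .
\end{equation}
Finally, for $A(z)=1+a_1z+a_2z^2$ and $n\ge2$ we have
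$p_n(x)=x^{n-2}(b_nx^2+a_1b_{n-1}x+a_2b_{n-2})$. Thus
\begin{equation}\label{quad}
1+a_1z+a_2z^2\in\rrp_B\iff a_1^2b_{n-1}^2\ge4a_2b_{n-2}b_n\ \text{ for all $n\ge2$}.
\end{equation}
In particular, for $B\in\lp_0$ and real $\theta$,
\begin{equation}\label{ang}
1+2z\cos\theta+z^2\in\rrp_B\iff\cos^2\theta\ge\rho(B).
\end{equation}

\section{Second quotients and zeros of functions of first type}\label{szer}

The quantities $\rho_n$, $r_n$ and $V_B$ do not change when $B(z)$ is replaced by
$B(-z)$. So in this section we assume that $B$ is given by (\ref{lpi}). Then $b_n>0$
for $0\le n\le\deg B$, $0<\rho_n<1$, and
\begin{equation}\label{vlog}
V_B(r)=\Big(r\frac d{dr}\Big)^2\log B(r).
\end{equation}

\subsection{The local estimate}
We need two lemmas on polynomials with negative zeros.

\begin{Lem}\label{mon}
Let $g$ be a polynomial with $g(0)=1$ and only negative zeros (possibly $g=1$), and
put $Q_k(y)=T_k((1+yz)g)$. Then, for $k\in\ZZ$ and $0\le y\le y'$,
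$$
Q_k(y)Q_{k-1}(y')\le Q_k(y')Q_{k-1}(y).
$$
\end{Lem}

\begin{proof}
Consider the Toeplitz determinant
$$
D=\det(g_{k-1+j-i})_{i,j=0}^2
=g_{k-1}^3-2g_{k-2}g_{k-1}g_k+g_{k-3}g_k^2+g_{k-2}^2g_{k+1}-g_{k-3}g_{k-1}g_{k+1}.
$$
The matrix $(g_{j-i})_{i,j}$ is a product of bidiagonal matrices with non-negative
entries, one for each linear factor of $g$. So $D\ge0$ by the Cauchy-Binet formula
(this is the easy half of the theorem in \cite{AESW}). With $T_k=T_k(g)$ and
$U_k=U_k(g)$, direct expansion gives
\begin{align*}
U_kT_{k-1}-T_kU_{k-1}&=g_kD,\\
T_{k-1}^2-T_kT_{k-2}&=g_{k-1}D,\\
T_{k-1}U_{k-1}-U_kT_{k-2}&=g_{k-2}D .
\end{align*}
Using (\ref{id1}), we conclude that
$$
Q_k(y')Q_{k-1}(y)-Q_k(y)Q_{k-1}(y')
=(y'-y)D\,\big(g_k+(y+y')g_{k-1}+yy'g_{k-2}\big),
$$
and the right-hand side is non-negative.
\end{proof}

\begin{Lem}\label{del}
Let $F(z)=\prod_{j=1}^m(1+y_jz)=\sum_kf_kz^k$ with $y_j>0$, and let
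$F_j(z)=F(z)/(1+y_jz)$. For $k\in\ZZ$ and $1\le j\le m$,
\begin{gather}
\sum_{i=1}^my_iT_k(F_i)=f_kf_{k+1},\label{d1}\\
f_kU_k(F_j)=f_{k-1}T_k(F_j)+f_{k+1}T_{k-1}(F_j),\label{d2}\\
\begin{aligned}
T_k(F_j)T_{k-1}(F)&\le T_{k-1}(F_j)T_k(F),\\
T_{k-1}(F_j)T_{k+1}(F)&\le T_k(F_j)T_k(F).
\end{aligned}\label{d3}
\end{gather}
Moreover, for $0\le k\le m$,
\begin{equation}\label{d4}
f_{k+1}T_{k-1}(F)\le f_{k-1}T_k(F),\qquad f_{k-1}T_{k+1}(F)\le f_{k+1}T_k(F).
\end{equation}
\end{Lem}

The cubic inequalities (\ref{d4}) are due to Hillion and Johnson \cite{HJ}.

\begin{proof}
Write $f_{j,k}$ for the coefficients of $F_j$, so that
$f_k=f_{j,k}+y_jf_{j,k-1}$. Substituting this in both sides of (\ref{d2}) proves
that identity. From $F'=\sum_iy_iF_i$ we get $kf_k=\sum_iy_if_{i,k-1}$, and hence
$$
f_kf_{k+1}=(k+1)f_{k+1}f_k-kf_kf_{k+1}
=\sum_iy_i(f_{i,k}f_k-f_{i,k-1}f_{k+1})=\sum_iy_iT_k(F_i).
$$
The first inequality in (\ref{d3}) is Lemma \ref{mon} for $g=F_j$, $y=0$ and
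$y'=y_j$. For the second, apply that lemma with index $k+1$, $g=F_j$ and $y=y_j$,
divide by $y'^2$ and let $y'\to\infty$. Finally, multiply (\ref{d3}) by $y_j$, sum
over $j$, use (\ref{d1}) and divide by $f_k>0$. This gives (\ref{d4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
The polynomials $B_N(z)=(1+\alpha z/N)^N\prod_{k\le N}(1+z/x_k)$ converge to $B$
locally uniformly, and $V_{B_N}\to V_B$ locally uniformly in $(0,\infty)$. So it is
enough to prove (\ref{loc1}) when $B$ is a polynomial, of degree $m\ge n$. Write
$$
F(z)=B(r_nz)=\prod_{j=1}^m(1+y_jz),\qquad 0<y_1\le\dots\le y_m,
$$
and put $k=n-1$, $u=\sqrt{\rho_n}$ and $v_j=y_j/(1+y_j)^2$. The choice of $r_n$ gives
$$
f_{k-1}=f_{k+1}=uf_k,\qquad T_k(F)=(1-u^2)f_k^2,\qquad V_B(r_n)=\sum_jv_j .
$$

\medskip\noindent
\textit{Step 1: an exact formula for $V_B(r_n)$.} Set
$$
s_j=T_k(F_j),\quad t_j=T_{k-1}(F_j),\quad
\lambda_j=\frac{y_js_j}{uf_k^2},\quad \mu_j=\frac{y_jt_j}{uf_k^2},\quad
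w_j=\frac1{1+y_j}.
$$
These numbers are non-negative, and $\sum_j\lambda_j=\sum_j\mu_j=1$ by (\ref{d1}).
By (\ref{d2}) we have $U_k(F_j)=u(s_j+t_j)$, so (\ref{id1}) becomes
$$
(1-u^2)f_k^2=(1+uy_j)s_j+(uy_j+y_j^2)t_j .
$$
Multiply by $v_j/(uf_k^2)$ and sum over $j$. Since
$$
\frac{1+uy_j}{(1+y_j)^2}=w_j-(1-u)v_j,\qquad
\frac{uy_j+y_j^2}{(1+y_j)^2}=1-w_j-(1-u)v_j,
$$
the result is
\begin{equation}\label{key}
\frac{1-u^2}u\,V_B(r_n)=1-(1-u)\sum_jv_j(\lambda_j+\mu_j)+S,\qquad
S=\sum_jw_j(\lambda_j-\mu_j).
\end{equation}

\medskip\noindent
\textit{Step 2: the lower bound.} As $\sum_j\lambda_j=\sum_j\mu_j=1$, we can write
$$
S=\sum_{i<j}(w_i-w_j)(\lambda_i\mu_j-\lambda_j\mu_i).
$$
Let $i<j$. Then $w_i\ge w_j$, and Lemma \ref{mon} for
$g=F/((1+y_iz)(1+y_jz))$ gives
$$
s_it_j-s_jt_i=Q_k(y_j)Q_{k-1}(y_i)-Q_k(y_i)Q_{k-1}(y_j)\ge0 .
$$
Hence $S\ge0$. Since $v_j\le1/4$, the right-hand side of the first identity in
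(\ref{key}) is at least $(1+u)/2$. That is, $V_B(r_n)\ge u/(2(1-u))$.

\medskip\noindent
\textit{Step 3: the upper bound.} Write $T_l=T_l(F)$. The first inequality in
(\ref{d4}) at the index $k+1$, and the second at the index $k-1$, say that
$f_{k\pm2}T_k\le f_kT_{k\pm1}$. Multiply by $f_k$ and use
$f_kf_{k\pm2}=f_{k\pm1}^2-T_{k\pm1}$. We get
$f_{k\pm1}^2T_k\le(f_k^2+T_k)T_{k\pm1}$, that is,
$$
u^2T_k\le(2-u^2)T_{k\pm1}.
$$
Here $T_{k\pm1}>0$ by Lemma \ref{tur}. So (\ref{d3}) yields
$u^2s_j\le(2-u^2)t_j$ and $u^2t_j\le(2-u^2)s_j$. Equivalently,
$|\lambda_j-\mu_j|\le(1-u^2)(\lambda_j+\mu_j)$. Therefore
$$
S=\sum_j\big(w_j-\tfrac12\big)(\lambda_j-\mu_j)
\le\frac12\sum_j|\lambda_j-\mu_j|\le1-u^2,
$$
and (\ref{key}) gives $V_B(r_n)\le u(2-u^2)/(1-u^2)$.

\medskip
This proves (\ref{loc1}). The estimate (\ref{loc2}) follows because, for $0\le u<1$,
\begin{equation}\label{elem}
\begin{aligned}
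\frac1{1-u^2}-\frac u{2(1-u)}&=\frac{2+u}{2(1+u)}\le1,\\
\frac{u(2-u^2)}{1-u^2}-\frac1{1-u^2}&=u-\frac1{1+u}\le\frac12 .
\end{aligned}
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{lim}]
We have $\lp_0\subset\rrp_B\subset\rrp_B^p$, so the equivalence of (1) and (2) is
part (2) of Theorem \ref{TB}. If $B$ is a polynomial, then $V_B(r)\to0$, and both (2)
and (3) fail.

Let $\deg B=\infty$. Since $r_{n+1}^2/r_n^2=1/(\rho_n\rho_{n+1})$, the sequence
$(r_n)_n$ increases, and it tends to infinity because $B$ is entire. Hence (3)
implies (2) by (\ref{loc2}). Conversely, (2) gives $V_B(r_n)\to\infty$ and
$r_n/r_{n+1}\to1$. By (\ref{defv}), $rV_B(r)$ is increasing, so
$V_B(r)\ge V_B(r_n)\,r_n/r_{n+1}$ for $r_n\le r\le r_{n+1}$. This proves (3).
\end{proof}

\subsection{The global estimate}
For the upper bound in (\ref{glo1}) we compare with a discrete Gaussian
distribution. The comparison through two sign changes is the standard one for
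relative log-concavity; see Whitt \cite{Whi}.

\begin{proof}[Proof of Theorem \ref{glo}]
If $\rho=0$, then $\deg B\le1$ and $0\le V\le1/4$, so all the inequalities hold.
Let $\rho>0$. Taking the supremum over $n$ in the first inequality of (\ref{loc1}),
we get $V=\infty$ if $\rho=1$, and the lower bound in (\ref{glo1}) if $\rho<1$.

Now let $0<\rho<1$ and fix $r>0$. For $t>0$, consider the probability distributions
on $\ZZ$
$$
\beta_k=\frac{b_kr^k}{B(r)},\qquad
\gamma_k=\frac{\rho^{k(k-1)/2}t^k}{G(t)},\quad\text{where}\quad
G(t)=\sum_{k\in\ZZ}\rho^{k(k-1)/2}t^k .
$$
By (\ref{vlog}), the variance of $\beta$ is $V_B(r)$. The mean of $\gamma$ is
continuous in $t$, and it increases by $1$ when $t$ is replaced by $t/\rho$. So we
can choose $t$ such that $\beta$ and $\gamma$ have the same mean.

The quotient $\beta_k/\gamma_k$ is positive for $0\le k\le\deg B$ and zero otherwise.
It is log-concave, because $\rho_{k+1}\le\rho=\gamma_{k-1}\gamma_{k+1}/\gamma_k^2$.
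Hence $J=\{k:\beta_k>\gamma_k\}$ is an interval of non-negative integers, which is
not empty since $\beta\ne\gamma$. Let $k_0=\min J$. If $J$ were infinite, we would
have $\sum_k(k-k_0+\frac12)(\beta_k-\gamma_k)>0$, contradicting the equality of the
means. So $J$ has a maximum $k_1$, and
$$
\sum_{k\in\ZZ}(k-k_0)(k-k_1)(\beta_k-\gamma_k)\le0,
$$
because no term is positive. As the total masses and the means agree, the variance of
$\beta$ is at most that of $\gamma$.

Jacobi's triple product identity reads
$G(t)=\prod_{k\ge1}(1-\rho^k)(1+\rho^{k-1}t)(1+\rho^k/t)$. Writing
$L=\log(1/\rho)$ and $\kappa(x)=e^x/(1+e^x)^2$, we deduce that the variance of
$\gamma$ is
$$
\Big(t\frac d{dt}\Big)^2\log G(t)=\sum_{k\in\ZZ}\kappa(\log t+kL)
=\frac1L\sum_{l\in\ZZ}\hat\kappa\Big(\frac{2\pi l}L\Big)e^{2\pi il(\log t)/L}.
$$
The last equality is the Poisson summation formula, with
$\hat\kappa(\xi)=\int_\RR\kappa(x)e^{-i\xi x}dx=\pi\xi/\sinh(\pi\xi)$. Since
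$\hat\kappa>0$, this expression is largest at $t=1$, where it equals the right-hand
side of (\ref{glo1}). This proves the upper bound.

The inequality $1/(1-\rho)\le V+1$ follows from (\ref{glo1}) and (\ref{elem}). Since
$\kappa$ decreases on $[0,\infty)$ and $L\ge2(1-\rho)/(1+\rho)$, we also have
$$
V\le\frac14+2\int_0^\infty\kappa(Lx)\,dx=\frac14+\frac1L\le\frac1{1-\rho}-\frac14 .
$$

It remains to check the cases of equality. For $B(z)=(1+z)^{2m}$ we have $V=m/2$ and
$\sqrt\rho\ge\sqrt{\rho_{m+1}}=m/(m+1)$. So the left-hand side of (\ref{glo1}) is at
least $m/2$, and it must equal $V$. For $B(z)=\prod_{k\ge0}(1+q^kz)$, the relation
$B(z)=(1+z)B(qz)$ gives $b_n/b_{n-1}=q^{n-1}/(1-q^n)$. Hence
$\rho_n=q(1-q^{n-1})/(1-q^n)$ and $\rho=q$. Moreover,
$V_B(q^{-N})=\sum_{k\ge-N}q^k/(1+q^k)^2$ tends to the right-hand side of
(\ref{glo1}) as $N\to\infty$.
\end{proof}

\section{The JPS class and its dual}\label{sjps}

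\subsection{The inclusion $\rrp_B\subset\lp_0$}
We begin with the half of the problem that does not depend on the signs of the zeros
of $B$.

\begin{proof}[Proof of Theorem \ref{inc}]
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are trivial, and
(3) $\Rightarrow$ (4) follows from (\ref{ang}).

Assume (4). Then $\deg B=\infty$, and there is an increasing sequence $(n_k)_k$ with
$\rho_{n_k}\to1$. Lemma \ref{lip} shows that $\rho_{n_k-i}\to1$ for each fixed
$i\ge0$. In particular, $b_{n_k-i}\ne0$ for fixed $i$ and large $k$.

Let $A\in\rrp_B^a$. For $n=n_k$ with $k$ large, put $\tau_n=b_{n-1}/b_n$. The
polynomial
$$
\frac{z^n}{b_n\tau_n^n}\,p_n\Big(\frac{\tau_n}z\Big)
=\sum_{j=0}^na_j\frac{b_{n-j}}{b_n\tau_n^j}z^j
$$
has only real zeros. For each fixed $j$ we have, along $n=n_k$,
$$
\frac{b_{n-j}}{b_n\tau_n^j}=\prod_{i=0}^{j-2}\rho_{n-i}^{\,j-1-i}\longrightarrow1 .
$$
So these polynomials converge coefficientwise to $A$, and $A\in\lp_0$ by
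Theorem \ref{TC}. This proves (1).
\end{proof}

\subsection{Characterization of the JPS class}
Two test functions are enough to force $B$ to be of first type.

\begin{Lem}\label{test}
Let $B$ be a normalized formal power series. If $e^z$ and $\cos z$ belong to
$\rrp_B^a$, then $B\in\lp_0I$.
\end{Lem}

\begin{proof}
By (\ref{sym}) and Theorem \ref{TA}, $B\in\rrp_{e^z}^a=\lp_0$. Fix $n\ge1$, and apply
(\ref{cross}) to $A(z)=\cos z$ with $k$ odd and large. Since $a_k=0$ and
$a_{k-1}a_{k+1}<0$, we get $b_{n-1}b_{n+1}\ge0$. Now use part (3) of
Lemma \ref{tur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of (1), (2) and (3) implies that $e^z,\cos z\in\rrp_B^a$ and that $\rrp_B$
contains no quadratic polynomial with non-real zeros. Then $B\in\lp_0I$ by
Lemma \ref{test}, and $\rho(B)=1$ by Theorem \ref{inc}. This is (4).

Conversely, if (4) holds, part (1) of Theorem \ref{TB} and Theorem \ref{inc} give
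$$
\lp_0\subset\rrp_B\subset\rrp_B^a\subset\lp_0,
$$
from which (1), (2) and (3) follow.

The equivalence of (4) and (5) is contained in Theorem \ref{glo}.

Finally, let $B\in\lp_0I$. If $\alpha>0$, both (5) and (6) hold. Let $\alpha=0$, and
let $N$ be the supremum in (6). For $r\le x<2r$ we have $rx/(r+x)^2\ge2/9$. On the
other hand, $rx/(r+x)^2\le\min(r/x,x/r)\le2^{-i}$ when $x$ lies in
$[2^ir,2^{i+1}r)$ or in $[2^{-i-1}r,2^{-i}r)$, $i\ge0$. Hence
$$
\frac29N\le\sup_{r>0}V_B(r)\le4N,
$$
and (5) is equivalent to (6).
\end{proof}

\begin{Cor}\label{str}
Let $B$ and $C$ be functions of the form (\ref{lpi}).
\begin{enumerate}
\item $BC$ is in the JPS class if and only if $B$ or $C$ is.
\item $B$ is not in the JPS class if and only if it is a finite product of functions
$\prod_k(1+z/\xi_k)$ with $\xi_{k+1}\ge2\xi_k>0$.
\item If $\limsup_{r\to\infty}\log B(r)/\log^2r=\infty$, and in particular if $B$ has
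positive order, then $B$ is in the JPS class.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) follows from $V_{BC}=V_B+V_C$. For (2), we may assume $B\ne1$. If $\alpha=0$
and each interval $[r,2r)$ contains at most $N$ of the $x_k$, then
$x_{k+N}\ge2x_k$, and we group the factors of $B$ according to $k$ modulo $N$.
Conversely, each factor as in (2) contributes at most one point to $[r,2r)$. For (3),
if $V_B$ is bounded, then integrating (\ref{vlog}) twice gives
$\log B(r)=O(\log^2r)$.
\end{proof}

The factors in (2) belong to the strong $q$-Laguerre-P\'olya class of Dimitrov and
Shapiro \cite{DS}, with $q=1/2$. In (3), infinity cannot be replaced by any finite
lower bound. Indeed, the $q$-exponentials are not in the JPS class, and they satisfy
$\log B(r)\sim\log^2r/(2\log(1/q))$.

\subsection{The dual problem}
We now characterize the series $B$ with $\rrp_B=\lp_0I$.

\begin{proof}[Proof of Theorem \ref{dual}]
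Assume $\rrp_B=\lp_0I$. Since $e^z\in\rrp_B$, we have $B\in\lp_0$ by (\ref{sym}) and
Theorem \ref{TA}. Theorem \ref{inc} then gives $\sup_n\rho_n=1$. Suppose that
$\rho_n\ge-M$ for some $M>0$ and all $n$. By (\ref{quad}), the polynomial
$1+z-z^2/(4M)$ belongs to $\rrp_B$. This is a contradiction, since its zeros have
opposite signs.

Conversely, let $B$ satisfy the three conditions. If $A\in\lp_0I$, then
$B\in\rrp_A$ by Theorem \ref{TB}, and so $A\in\rrp_B$. Now let $A\in\rrp_B$. By
Theorem \ref{inc}, $A\in\lp_0$. Suppose that $a_{k-1}a_{k+1}<0$ for some $k$. Then
(\ref{cross}) gives $b_{n-1}b_{n+1}\ge-Mb_n^2$ for all $n\ge1$, with
$M=a_k^2/|a_{k-1}a_{k+1}|$. This contradicts $\inf_n\rho_n=-\infty$. Hence
$A\in\lp_0I$ by part (3) of Lemma \ref{tur}.
\end{proof}

\section{Counterexamples and further examples}\label{sex}

A long gap between zeros produces a small second quotient.

\begin{Lem}\label{gap}
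Let $B$ be given by (\ref{lpi}), with $\alpha=0$ and infinitely many zeros. Then
$$
\rho_{n+1}\le\Big(\sum_{j\le n}x_j\Big)\Big(\sum_{j>n}\frac1{x_j}\Big),\qquad n\ge1 .
$$
\end{Lem}

\begin{proof}
We have $b_n=\sum_{|E|=n}\prod_{j\in E}x_j^{-1}$. Every set of $n+1$ indices contains
some $j>n$, so $b_{n+1}\le b_n\sum_{j>n}1/x_j$. Every set of $n-1$ indices omits some
$j\le n$, so $b_{n-1}\le b_n\sum_{j\le n}x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}]
Let $B(z)=\prod_k(1+z/R_k)^{m_k}$, where $(R_k)_k$ is positive and increasing, and the
$m_k$ are positive integers tending to infinity. Assume that
$$
\eta_k=\Big(\sum_{j\le k}m_jR_j\Big)\Big(\sum_{j>k}\frac{m_j}{R_j}\Big)
\longrightarrow0 .
$$
Then $B\in\lp_0I$ satisfies condition (6) of Theorem \ref{main}, so
$\rrp_B=\lp_0$. Lemma \ref{gap} with $n=m_1+\dots+m_k$ gives
$\liminf_n\rho_n=0$.

For the function (\ref{ex}) we have $R_k=2^{k^2}$, $m_k=k$ and
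$$
\eta_k\le2k\,2^{k^2}\cdot2(k+1)2^{-(k+1)^2}=2k(k+1)4^{-k}\longrightarrow0 .
$$

Given $\sigma\in[0,1]$, take $R_k=2^{(k!)^2}$ and
$m_k=k\lceil R_k^{\sigma(1-1/k)}\rceil$. For $j>k$,
$$
\frac{m_j}{R_j}\le2jR_j^{-1/j}=2jR_{j-1}^{-j}\le2jR_k^{-j}.
$$
Hence $\eta_k\le2k^2R_k^2\cdot4(k+1)R_k^{-k-1}$ for $k\ge2$, and this tends to $0$.
The series $\sum_km_kR_k^{-s}$ converges for $s>\sigma$ and diverges for $s<\sigma$.
The order of a canonical product is the exponent of convergence of its zeros
\cite[Chapter 2]{Boa}, so $B$ has order $\sigma$.

By Theorem \ref{main}, the set of functions with the two properties is the
intersection over $l\ge2$ of the sets
$$
\{B\in\lp_0I:\ b_nb_{n'}\ne0,\ \rho_n>1-1/l\ \text{ and }\ \rho_{n'}<1/l
\ \text{ for some $n,n'\ge l$}\},
$$
which are open in $\lp_0I$. To prove density, let $P$ be a polynomial with negative
zeros and $P(0)=1$. The functions $P(z)\prod_{k\ge K}(1+z/2^{k^2})^k$ have the two
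properties, because adding or removing finitely many zeros does not affect the
argument given for (\ref{ex}). They converge to $P$ as $K\to\infty$. Since the
polynomials $P(\pm z)$ are dense in $\lp_0I$, the proof is complete.
\end{proof}

The simplest function covered by Theorem \ref{dual} is $B(z)=(1-z)e^z$. Here
$b_n=(1-n)/n!$, so that $\rho_2=-\infty$ and $\rho_n\to1$. This gives a counterpart
of Theorem \ref{TA} for functions of first type.

\begin{Cor}
A normalized formal power series $A$ belongs to $\lp_0I$ if and only if the
polynomials
$$
\sum_{j=0}^n\frac{1-j}{j!}\,a_{n-j}x^j,\qquad n\ge0,
$$
have only real zeros.
\end{Cor}

\begin{Rem}
Theorems \ref{main} and \ref{dual} apply to every normalized formal power series,
whereas Theorem \ref{inc} assumes $B\in\lp_0$. That assumption cannot be dropped.
For $B(z)=1+z+z^2$, (\ref{quad}) shows that $\rrp_B$ contains no quadratic polynomial
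with non-real zeros. But by (\ref{sym}) and (\ref{quad}) it contains $1-z^2+z^3$,
whose discriminant is $-23$. We have not characterized the inclusion
$\rrp_B\subset\lp_0$ for $B\notin\lp_0$, nor the equality $\rrp_B^p=\lp_0$ for
$B\notin\lp_0I$.
\end{Rem}

\end{document}
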